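# The defocusing wave equation with a time-periodic potential: a proof without Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkov and Tzvetkov proved that $u_{tt}-\Delta u+q(t,x)u+|u|^ru=0$, $2\le r<4$, is globally well-posed in $H^1\times L^2(\mathbb R^3)$ and that its energy grows at most polynomially. We give a short proof with no Strichartz or dispersive estimates. They are replaced by one inequality on light cones, which follows from the fundamental theorem of calculus and the inequalities of Hölder and Sobolev. The same argument gives uniqueness among all finite-energy weak solutions.

## 1. Introduction

Let $2\le r<4$. Let $q\ge0$ be a smooth function on $\mathbb R\times\mathbb R^3$ that vanishes for $|x|>\rho$, with $q$ and $q_t$ bounded. The boundedness is automatic if $q$ is periodic in $t$. We study complex-valued solutions of

$$Pu:=\Box u+qu+|u|^ru=0,\qquad \vec u(0)=f=(f_1,f_2)\in\mathcal H. \tag{1}$$

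Here $\Box=\partial_t^2-\Delta$, $\vec u=(u,u_t)$ and $\mathcal H=H^1(\mathbb R^3)\times L^2(\mathbb R^3)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$, and set

$$E(t,f)=\int_{\mathbb R^3}\Big(\tfrac12|f_2|^2+\tfrac12|\nabla f_1|^2+\tfrac12q(t,x)|f_1|^2+\tfrac1{r+2}|f_1|^{r+2}\Big)dx,\qquad X(t)=E(t,\vec u(t)).$$

A *weak solution* on an interval $I\ni 0$ is a distributional solution with $\vec u\in L^\infty_{\rm loc}(I;\mathcal H)$. The meaning of its initial data is explained in Section 2.

**Theorem.** *For every $f\in\mathcal H$, problem (1) has a solution with $\vec u\in C(\mathbb R;\mathcal H)$. Every weak solution with the same data coincides with it. For every $T>0$, the map $f\mapsto\vec u$ is continuous from $\mathcal H$ to $C([-T,T];\mathcal H)$. There is $C>0$, depending only on $q$ and $r$, such that for all $t\in\mathbb R$*

$$\|\nabla u(t)\|_2+\|u_t(t)\|_2\le 2\Big(X(0)^{\frac r{r+2}}+C|t|\Big)^{\frac{r+2}{2r}},$$

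$$\|u(t)\|_2\le\|f_1\|_2+2|t|\Big(X(0)^{\frac r{r+2}}+C|t|\Big)^{\frac{r+2}{2r}}.$$

This contains the main theorem of Petkov and Tzvetkov [PT, Theorem 2]. Without the nonlinear term, solutions can grow exponentially [CPR].

### Known proofs

Once the energy identity is justified, the growth bounds take a few lines. The work lies in well-posedness and in that identity. The case $r=2$ is elementary, but for $r>2$ the energy does not place $|u|^ru$ in $L^2$.

The proof in [PT] uses Strichartz estimates for $\Box+q$, a local contraction argument, persistence of $H^2\times H^1$ regularity, and an approximation argument repeated on short time intervals. The sequel [PT2] builds on this result to bound higher Sobolev norms when $r=2$. The scheme can be shortened by using the free Strichartz estimates and proving the energy identity directly. It then still rests on Strichartz estimates, and the contraction only compares solutions with finite Strichartz norm.

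Uniqueness without that restriction goes back, for autonomous equations, to Ginibre and Velo [GV], who used dispersive estimates in Besov spaces. The recent treatment of a damped, forced equation in [LMS] also uses Strichartz estimates and Besov spaces.

Jörgens [J] treated classical solutions using Kirchhoff's formula and the energy flux through light cones. Masmoudi and Planchon [MP] used a dual form of his argument for $r=4$. They proved uniqueness among weak solutions that are *assumed* to satisfy local energy and flux inequalities.

### What is new

For $r<4$ no flux bound is needed. The cone integral in Jörgens' argument is bounded for **every function of finite energy, whether or not it solves an equation** (Lemma 1). Tonelli's theorem turns this into a stability estimate on time intervals of any length (Lemma 2). That single estimate gives uniqueness, convergence of approximate solutions, and continuous dependence. I am not aware of an earlier proof along these lines.

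The proof therefore needs no Strichartz estimate, no higher regularity, no local existence and continuation theory for (1), and no separate case $r=2$. Beyond elementary analysis and Sobolev embedding, it uses only the two classical facts about the free wave equation stated in Section 2.

The other devices are known. Lipschitz truncation is the Segal–Strauss method (see [S, §2]), and the exponential weight is Bielecki's. Deriving an energy identity from uniqueness and time reversal is standard (see [C, Chapter 3]). The final differential inequality is that of [PT]. The kernel in the proof of Lemma 1 is a variant of the kernel of $\cos(t\sqrt{-\Delta})/(-\Delta)$, which is used in [BG].

## 2. Preliminaries

We use the Sobolev embeddings $H^1\subset L^p$ for $2\le p\le6$, and $L^1\subset H^{-2}$. Put

$$Q=[0,T]\times\mathbb R^3,\qquad \mathcal H_-=H^{-1}\times H^{-2}.$$

**(L1) Energy estimate.** Let $m\in\{0,-2\}$. For data in $H^{m+1}\times H^m$ and $F\in L^1(0,T;H^m)$, the equation $\Box w=F$ has a unique solution with $\vec w\in C([0,T];H^{m+1}\times H^m)$, and

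$$\sup_{0\le t\le T}\|\vec w(t)\|_{H^{m+1}\times H^m}\le C_T\big(\|\vec w(0)\|_{H^{m+1}\times H^m}+\|F\|_{L^1(0,T;H^m)}\big).$$

If $m=0$ and $F\in C([0,T];L^2)$, then $\frac{d}{dt}\frac12\big(\|w_t\|_2^2+\|\nabla w\|_2^2\big)=\operatorname{Re}\int F\,\overline{w_t}\,dx$.

**(L2) Kirchhoff's formula.** The solution with zero data is

$$\mathcal RF(t,x)=\int_{|y|<t}F(t-|y|,x-y)\,\frac{dy}{4\pi|y|}.$$

This extends from smooth $F$ to all $F\in L^1(Q)$ by density, since $\mathcal R$ is bounded on $L^1(Q)$.

Suppose that $\|\vec u\|_{L^\infty(0,T;\mathcal H)}\le M$. Since $3\le r+1<5$, we have $qu+|u|^ru\in L^1(Q)$. If also $Pu\in L^1(Q)$, then $\Box u\in L^1(Q)$ and $u_{tt}\in L^1(0,T;H^{-2})$. Thus $\vec u$ has a representative in $C([0,T];\mathcal H_-)$, which we always use. It satisfies $\|\vec u(t)\|_{\mathcal H}\le M$ for every $t$, by weak lower semicontinuity. In particular, a weak solution has well-defined data in $\mathcal H$ at every time.

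We need two remarks on limits. First, $\|\phi\|_2^2\le\|\phi\|_{H^{-1}}\|\phi\|_{H^1}$ and Hölder's inequality between $L^2$ and $L^6$ give, for some $\theta=\theta(p)>0$,

$$\|\phi\|_p\le C\|\phi\|_{H^{-1}}^{\theta}\|\phi\|_{H^1}^{1-\theta}\qquad(2\le p<6). \tag{2}$$

Second, suppose that $f^n$ is bounded in $\mathcal H$, that $f^n\to f$ in $\mathcal H_-$, and that $t_n\to t$. Then

$$E(t_n,f^n)=E(t,f)+\tfrac12\|f^n-f\|_{\mathcal H}^2+o(1). \tag{3}$$

Indeed, $f^n\rightharpoonup f$ in $\mathcal H$, so $\|f^n\|_{\mathcal H}^2=\|f\|_{\mathcal H}^2+\|f^n-f\|_{\mathcal H}^2+o(1)$. The remaining part $E(t,f)-\frac12\|f\|_{\mathcal H}^2$ is a continuous function of $(t,f_1)\in\mathbb R\times(L^2\cap L^{r+2})$, so it converges by (2).

## 3. The cone inequality and stability

Set $\varepsilon=(4-r)/4\in(0,\frac12]$. For pointwise values we use the representative $u(t,x)=u(0,x)+\int_0^tu_t(\sigma,x)\,d\sigma$. It is absolutely continuous in $t$ for almost every $x$.

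**Lemma 1.** *If $\|\vec u\|_{L^\infty(0,T;\mathcal H)}\le M$, then for all $(s,z)\in Q$,*

$$\int_{|y|<T-s}\frac{|u(s+|y|,z+y)|^r}{|y|^{1+\varepsilon}}\,dy\le C_r\,T^\varepsilon M^r.$$

*Proof.* For almost every $y$ with $|y|<T-s$,

$$|u(s+|y|,z+y)|^r\le|u(s,z+y)|^r+r\int_0^{|y|}\big(|u|^{r-1}|u_t|\big)(s+\sigma,z+y)\,d\sigma.$$

Multiply by $k(y)=|y|^{-1-\varepsilon}$, integrate in $y$, and exchange the order of integration. Apply Hölder's inequality with

$$\frac r6+\frac{1+2\varepsilon}3=1,\qquad \frac{r-1}6+\frac12+\frac{2\varepsilon}3=1.$$

The integral in the lemma is then at most

$$\|u(s)\|_6^r\,\|k\|_{L^{3/(1+2\varepsilon)}(|y|<T)}+r\int_0^{T-s}\|u(s+\sigma)\|_6^{r-1}\,\|u_t(s+\sigma)\|_2\,\|k\|_{L^{3/(2\varepsilon)}(|y|>\sigma)}\,d\sigma.$$

Both norms of $k$ are finite because $2\varepsilon<1+\varepsilon<1+2\varepsilon$. By scaling, they equal $cT^\varepsilon$ and $c'\sigma^{\varepsilon-1}$ respectively. Now use $H^1\subset L^6$ and $\int_0^T\sigma^{\varepsilon-1}d\sigma=T^\varepsilon/\varepsilon$. ∎

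**Lemma 2.** *Let $\vec u$ and $\vec v$ have norm at most $M$ in $L^\infty(0,T;\mathcal H)$, and let $Pu,Pv\in L^1(Q)$. Then*

$$\sup_{0\le t\le T}\|\vec u(t)-\vec v(t)\|_{\mathcal H_-}\le C\delta,\qquad \delta:=\|\vec u(0)-\vec v(0)\|_{\mathcal H}+\|Pu-Pv\|_{L^1(Q)},$$

*where $C$ depends only on $M,T,q,r$.*

*Proof.* Let $F=\Box(u-v)\in L^1(Q)$. By (L1) with $m=-2$, it suffices to show that $\|F\|_{L^1(Q)}\le C\delta$.

We have $u-v=h+\mathcal RF$, where $h$ is the free wave with data $\vec u(0)-\vec v(0)$. Put $W=q+(r+1)(|u|^r+|v|^r)$. The mean value inequality gives

$$|F|\le|Pu-Pv|+W|u-v|\le|Pu-Pv|+W|h|+W\,\mathcal R|F|. \tag{4}$$

Since $\|W(t)\|_{(r+1)/r}\le C$ and $\|h(t)\|_{r+1}\le C\delta$, the first two terms on the right have $L^1(Q)$ norm at most $C\delta$.

For the last term, let $\lambda>0$. Tonelli's theorem and the substitution $(t,x)=(s+|y|,z+y)$ give

$$\int_Qe^{-\lambda t}\,W\,\mathcal R|F|\,dx\,dt=\int_Qe^{-\lambda s}|F(s,z)|\left[\int_{|y|<T-s}\frac{e^{-\lambda|y|}}{4\pi|y|}\,W(s+|y|,z+y)\,dy\right]dz\,ds.$$

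Since $e^{-\lambda|y|}\le(\lambda|y|)^{-\varepsilon}$ and $q$ is bounded, Lemma 1 bounds the bracket by $C\lambda^{-\varepsilon}$. Fix $\lambda=\lambda(M,T,q,r)$ so that this is at most $\frac12$. Then (4) yields

$$\int_Qe^{-\lambda t}|F|\le C\delta+\frac12\int_Qe^{-\lambda t}|F|.$$

The integral is finite, so $\|F\|_{L^1(Q)}\le2Ce^{\lambda T}\delta$. ∎

The hypotheses on $q$ are invariant under translation and reversal of time. Hence Lemma 2 applies from any initial time and in either direction.

## 4. Proof of the theorem

**Uniqueness.** This is Lemma 2 with $\delta=0$.

**Existence.** For $n\ge1$ and $z\in\mathbb C$, put

$$g_n(z)=\min(|z|,n)^rz,\qquad G_n(z)=\int_0^{|z|}\min(a,n)^ra\,da.$$

The truncation acts only where $|z|>n$, so

$$\big||z|^rz-g_n(z)\big|\le n^{r-5}|z|^6,\qquad 0\le\frac{|z|^{r+2}}{r+2}-G_n(z)\le n^{r-4}|z|^6. \tag{5}$$

The map $\phi\mapsto q(t)\phi+g_n(\phi)$ is globally Lipschitz on $L^2$, uniformly in $t$. By (L1), Picard iteration therefore gives a solution $\vec u_n\in C(\mathbb R;\mathcal H)$ of

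$$\Box u_n+qu_n+g_n(u_n)=0,\qquad \vec u_n(0)=f.$$

Let $X_n(t)$ be its energy, with $G_n(u_n)$ in place of $|u_n|^{r+2}/(r+2)$. The gradient of $G_n$ on $\mathbb C=\mathbb R^2$ is the Lipschitz function $g_n$, so $\phi\mapsto\int G_n(\phi)\,dx$ is $C^1$ on $L^2$. As $u_n\in C^1(\mathbb R;L^2)$, the chain rule and (L1) give

$$X_n(t)=X_n(0)+\frac12\int_0^t\!\!\int q_t|u_n|^2\,dx\,d\sigma. \tag{6}$$

The function $Y_n=X_n+\frac12\|u_n\|_2^2$ satisfies $Y_n\ge\frac12\|\vec u_n\|_{\mathcal H}^2$ and $|Y_n'|\le cY_n$, where $c=1+\sup|q_t|$. Hence

$$\|\vec u_n(t)\|_{\mathcal H}^2\le e^{c|t|}\big(2E(0,f)+\|f_1\|_2^2\big). \tag{7}$$

By (5) and (7), $Pu_n=|u_n|^ru_n-g_n(u_n)$ tends to $0$ in $L^1([-T,T]\times\mathbb R^3)$ for every $T$. By Lemma 2, $\vec u_n$ is a Cauchy sequence in $C([-T,T];\mathcal H_-)$. Its limit $\vec u$ has data $f$ and also satisfies (7). By (2), $u_n\to u$ in $C([-T,T];L^2\cap L^{r+1})$. Therefore $Pu=0$, and $u$ is a global weak solution.

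**Energy identity.** By (5) and (7), $X_n(t)=E(t,\vec u_n(t))+o(1)$. Thus $X_n(0)\to X(0)$, and (3) gives $X(t)\le\liminf X_n(t)$. Passing to the limit in (6), we obtain the case $s=0$ of

$$X(t)\le X(s)+\frac12\int_s^t\!\!\int q_t|u|^2\,dx\,d\sigma\qquad\text{for all }t\in\mathbb R.$$

The construction can be started at any time $s$ with data $\vec u(s)$, and by uniqueness it produces the same $u$. So the inequality holds for all $s$ and $t$, in either order. Exchanging $s$ and $t$ gives the reverse inequality, and hence

$$X(t)=X(0)+\frac12\int_0^t\!\!\int q_t|u|^2\,dx\,d\sigma. \tag{8}$$

**Continuity in time and in the data.** Let $t_n\to t$, and let $f^n\to f$ in $\mathcal H$. Let $v_n$ and $u$ be the solutions with data $f^n$ and $f$. By (7) and Lemma 2, $\vec v_n\to\vec u$ in $C([-T,T];\mathcal H_-)$ for every $T$. In particular, $\vec v_n(t_n)\to\vec u(t)$ in $\mathcal H_-$.

By (2), also $v_n\to u$ in $C([-T,T];L^2)$. So (8) gives $E(t_n,\vec v_n(t_n))\to E(t,\vec u(t))$. Now (3) shows that $\vec v_n(t_n)\to\vec u(t)$ in $\mathcal H$.

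Thus $(t,f)\mapsto\vec u(t)$ is continuous from $\mathbb R\times\mathcal H$ to $\mathcal H$. Hence $\vec u\in C(\mathbb R;\mathcal H)$, and the dependence on $f$ is continuous uniformly on compact time intervals.

**Growth.** By (8), $X$ is $C^1$. Hölder's inequality and $q\ge0$ give

$$|X'(t)|\le\tfrac12\|q_t(t)\|_{(r+2)/r}\,\|u(t)\|_{r+2}^2\le C\,X(t)^{\frac2{r+2}},$$

where $C>0$ depends only on $q$ and $r$. So for every $\eta>0$, the derivative of $(X+\eta)^{r/(r+2)}$ is at most $C$ in absolute value. Integrating and letting $\eta\to0$, we get

$$X(t)^{\frac r{r+2}}\le X(0)^{\frac r{r+2}}+C|t|.$$

The first bound of the theorem follows because $\|\nabla u\|_2+\|u_t\|_2\le2X^{1/2}$. The second follows from the first and $u(t)=f_1+\int_0^tu_t\,d\sigma$. ∎
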